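\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}

\def\D{{\mathscr{D}}}
\def\PP{{\mathscr{P}}}
\def\A{{\mathscr{A}}}
\def\B{{\mathscr{B}}}
\def\C{{\mathscr{C}}}
\def\J{{\mathscr{J}}}
\def\LL{{\mathscr{L}}}
\def\Aut{{\mathrm{Aut}}}
\def\Sym{{\mathrm{Sym}}}
\def\GL{{\mathrm{GL}}}
\def\Sp{{\mathrm{Sp}}}

\title{The invariant partitions of a flag-transitive $2$-design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amarra, Devillers and Praeger showed that a flag-transitive group of automorphisms of a $2$-design can preserve an arbitrarily long chain of point-partitions. We ask which other lattices of partitions can be preserved. We prove that the invariant partitions above the minimal ones always form a chain, and we construct designs in which both the length of this chain and the number of minimal partitions are arbitrarily large. This leads to a complete classification of the modular lattices, and of the poset block structures, that a flag-transitive group can preserve. In particular no grid of dimension three or more is preserved, which answers a question of Alavi, Amarra, Daneshkhah, Devillers and Praeger. We also parametrise all the feasible parameters for chains, and show that the least number of points for a chain of length $s\geq 3$ is exactly $2(3^{2^{s-1}}-1)$.
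\end{abstract}

\maketitle

\section{Introduction}

We study the point-partitions of a $2$-design which are preserved by a flag-transitive group. Throughout, a $2$-$(v,k,\lambda)$ design $\D=(\PP,\B)$ has a set $\PP$ of $v$ \emph{points} and a set $\B$ of $k$-subsets of $\PP$ called \emph{blocks}, where $2\leq k<v$, such that every pair of points lies in precisely $\lambda\geq1$ blocks. A group $G\leq\Aut(\D)$ is \emph{flag-transitive} if it is transitive on incident point-block pairs. The $G$-invariant partitions of $\PP$, ordered by refinement $\preccurlyeq$, form a lattice $\LL(G)$ whose least element is the partition $\C_0$ into singletons. Following \cite{ftchains}, we call $G$ \emph{$s$-chain-imprimitive} if $\LL(G)$ contains a chain
\begin{equation}\label{eq:chain}
\C_0\prec\C_1\prec\dots\prec\C_s=\{\PP\}.
\end{equation}

Higman and McLaughlin \cite{HM} proved that a flag-transitive group is point-primitive if $\lambda=1$. Davies \cite{D87} proved that each $\lambda$ allows only finitely many imprimitive examples, and explicit bounds are given in \cite{DP21}. Nevertheless Amarra, Devillers and Praeger \cite[Theorem 1.1]{ftchains} found infinitely many flag-transitive $s$-chain-imprimitive designs for every $s\geq2$. Infinite families preserving a two-dimensional grid are also known \cite{grids,CZS}. More complicated structures have been studied for block-transitive groups, namely grids of higher dimension in \cite{multigrids} and poset block structures in \cite{posets}. For flag-transitive groups, however, even the case of a three-dimensional grid was left as an open question in \cite[Section 1]{multigrids}.

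Our main result identifies all the modular lattices that occur. This covers chains, grids, poset block structures and, more generally, all lattices of pairwise commuting partitions. For $n\geq1$ and $s\geq2$ let $L(n,s)$ be the lattice with $n+s$ elements
\[
0\ <\ a_1,\dots,a_n\ <\ b_2\ <\ b_3\ <\ \dots\ <\ b_s,
\]
in which the $a_i$ are pairwise incomparable. Thus $L(1,s)$ is the chain \eqref{eq:chain}, and the case $n=1$ of the following theorem is \cite[Theorem 1.1]{ftchains}.

\begin{theorem}\label{thm:main}
Let $L$ be a finite modular lattice with at least three elements. Then there is a $2$-design with a flag-transitive group $G$ such that $L$ is isomorphic to a sublattice of $\LL(G)$, if and only if $L\cong L(n,s)$ for some $n\geq1$ and $s\geq2$.

For all $n\geq 1$ and $s\geq 2$ there are infinitely many such designs in which the members of $\LL(G)$ commute pairwise. If $n\leq2$, or if $n-1$ is a power of $2$, we may require in addition that $\LL(G)\cong L(n,s)$.
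\end{theorem}

The necessity comes from a restriction on $\LL(G)$ which needs no hypothesis beyond flag-transitivity. The \emph{height} $h(\A)$ of $\A\in\LL(G)$ is the largest $h$ for which $\LL(G)$ contains a chain $\C_0\prec\A_1\prec\dots\prec\A_h=\A$. Partitions of height $1$ are called \emph{minimal}.

\begin{theorem}\label{thm:structure}
Let $G$ be a flag-transitive, point-imprimitive group of automorphisms of a $2$-$(v,k,\lambda)$ design, let $s$ be the height of $\{\PP\}$, and let $n$ be the number of minimal partitions.
\begin{enumerate}[\rm(a)]
\item If $\A,\A'\in\LL(G)$ are incomparable, then $\A\wedge\A'=\C_0$, $h(\A)+h(\A')\leq3$, and $k\leq v/2$.
\item The partitions of height at least $2$ form a chain $\C_2\prec\dots\prec\C_s$. If $s\geq3$ then every minimal partition refines $\C_3$.
\item If some minimal partition commutes with all the other minimal partitions (for example, if it is the set of orbits of a normal subgroup of $G$), then $\LL(G)\cong L(n,s)$.
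\end{enumerate}
\end{theorem}

Poset block structures are defined in Subsection~\ref{ss:posets}. For them we obtain the following answer.

\begin{corollary}\label{cor:posets}
Let $I$ be a poset with $s\geq2$ elements. There is a $2$-design with a flag-transitive group preserving a poset block structure over $I$, if and only if either $I$ is a chain, or $I$ consists of two incomparable elements lying below a chain of $s-2$ elements. In both cases there are infinitely many such designs. In particular, no flag-transitive group of a $2$-design preserves a grid of dimension at least $3$.
\end{corollary}

We then return to chains. For a chain \eqref{eq:chain} let $c_i$ be the size of a $\C_i$-class, and let $e_i=c_i/c_{i-1}$. We call $(e_1,\dots,e_s;k)$ \emph{feasible} if it arises in this way from a flag-transitive $s$-chain-imprimitive $2$-design with block size $k$. Feasibility is characterised by divisibility conditions in \cite[Theorem 1.2]{ftchains}. One family of solutions is given there, and \cite[Problem 1]{ftchains} asks for more. The next result gives all of them.

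\begin{theorem}\label{thm:param}
Let $s\geq2$. Choose coprime positive integers $u,w$ and arbitrary positive integers $f_1,\dots,f_s$. Put $c_0=1$ and
\[
e_i=1+f_i\cdot\frac{uc_{i-1}+w}{\gcd(c_{i-1},w)},\qquad c_i=c_{i-1}e_i\quad(1\leq i\leq s),\qquad k=\frac{uc_s+w}{u+w}.
\]
Then $(e_1,\dots,e_s;k)$ is feasible, and every feasible sequence comes from exactly one choice of $u,w,f_1,\dots,f_s$.
\end{theorem}

\begin{theorem}\label{thm:bound}
Let $s\geq3$ and $M=2^{s-1}$. A flag-transitive $s$-chain-imprimitive $2$-$(v,k,\lambda)$ design satisfies
\[
v\geq2(3^{M}-1),\qquad k\geq2\cdot3^{M-1},\qquad \lambda>3^{M-2}.
\]
The bounds on $v$ and $k$ are attained for every $s\geq 3$. Equality in either of them forces equality in both, with $e_1=4$ and $e_i=3^{2^{i-2}}+1$ for $2\leq i\leq s$.
\end{theorem}

Subsection~\ref{sub:comments} relates these results to earlier work and says what is left open. Section~\ref{s:prelims} collects some facts about partitions. In Section~\ref{s:balanced} we prove the congruence on which all our restrictions rest, and in Section~\ref{s:general} we give a construction which adds a new partition at the top of the lattice. Theorem~\ref{thm:structure} is proved in Section~\ref{s:structure}, and Theorems~\ref{thm:param} and~\ref{thm:bound} in Section~\ref{s:chains}. Section~\ref{s:explicit} constructs designs with many minimal partitions and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:posets}.

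\subsection{Comments on the results}\label{sub:comments}
\mbox{}

\smallskip
(a) \emph{Comment on the case of chains.}\quad Theorem~\ref{thm:param} is an explicit solution of conditions (FT1) and (FT2) of \cite{ftchains}, and the designs that we use to prove it are those of the general construction in that paper. The explicit family in \cite{ftchains} corresponds to $(u,w)=(1,d-1)$ and $f_i=\gcd(c_{i-1},d-1)$, where $d\geq2$. Its smallest member has $2^{2^s}-1$ points. The extremal designs in Theorem~\ref{thm:bound} have $(u,w)=(1,2)$ and all $f_i=1$. For $s=3$ this gives $(4,4,10;54)$, which appears in the computer search of \cite{ftchains}.

\smallskip
(b) \emph{Comment on block-transitive designs.}\quad Corollary~\ref{cor:posets} really depends on flag-transitivity. By Singer's theorem \cite{Singer}, the plane $\mathrm{PG}(2,q)$ has a cyclic group of order $v=q^2+q+1$ acting regularly on points and on lines. Given $s$ distinct primes congruent to $1$ modulo $3$, Dirichlet's theorem provides infinitely many primes $q$ of order $3$ modulo each of them. For such $q$ the cyclic group is a direct product of $s$ nontrivial factors. It therefore preserves an $s$-dimensional grid, and hence a poset block structure over every poset with $s$ elements.

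\smallskip
(c) \emph{Comment on what remains open.}\quad Our results stop short of a list of all the lattices $\LL(G)$. Theorem~\ref{thm:structure}(b) leaves just one way for $\LL(G)$ to differ from $L(n,s)$: some minimal partition might refine $\C_3$ but not $\C_2$. We know of no example, but we have not been able to exclude this. The congruences of Lemma~\ref{lem:div}(c) cannot do so, since they all hold for $v=2304$, $k=330$, with a chain of partitions having classes of sizes $8$ and $64$, and a further partition, incomparable with both, having classes of size $36$.

\begin{problem}
Is $\LL(G)$ modular for every flag-transitive group $G$ of a $2$-design? For which $n$ does $L(n,s)$ occur as the whole of $\LL(G)$?
\end{problem}

\section{Invariant partitions}\label{s:prelims}

\subsection{The lattice of a transitive group}

Let $G$ be transitive on a finite set $\PP$. All the classes of a partition $\A\in\LL(G)$ have the same size, which we denote by $c(\A)$. We write $\A[\alpha]$ for the class containing $\alpha$. The classes of the meet $\A\wedge\A'$ are the nonempty intersections of an $\A$-class with an $\A'$-class. Hence
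\begin{equation}\label{eq:meet}
\text{each $\A'$-class meets exactly $c(\A')/c(\A\wedge\A')$ classes of $\A$.}
\end{equation}
The union of these $\A$-classes lies in one class of the join $\A\vee\A'$, so
\begin{equation}\label{eq:join}
c(\A\vee\A')\,c(\A\wedge\A')\geq c(\A)\,c(\A').
\end{equation}
Equality holds if and only if $\A$ and $\A'$ \emph{commute}, that is, their equivalence relations commute under composition. The orbit partition of a normal subgroup commutes with every member of $\LL(G)$, and a lattice of pairwise commuting partitions is modular. See \cite{ABC} for this background.

\subsection{Poset block structures}\label{ss:posets}

Let $I$ be a finite poset and let $\PP=\prod_{i\in I}\Delta_i$, where $|\Delta_i|\geq2$. Each down-set $J$ of $I$ determines a partition of $\PP$, in which two points share a class when their coordinates agree outside $J$. These partitions form a \emph{poset block structure over $I$}, and a group \emph{preserves} the structure if it leaves each of them invariant \cite{BPRS,posets}. They form a sublattice of the partition lattice, isomorphic to the distributive lattice of down-sets of $I$. The poset $I$ is recovered as the poset of join-irreducible elements of this lattice. If $I$ is an antichain with $s$ elements, the structure is an \emph{$s$-dimensional grid}.

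\section{Balanced point subsets}\label{s:balanced}

Fix coprime positive integers $u,w$. We use the notation
\begin{equation}\label{eq:notation}
\theta=\frac{u}{u+w},\qquad t=\frac wu,\qquad y(c)=1+\theta(c-1)=\frac{uc+w}{u+w},\qquad m(c)=\frac{uc+w}{\gcd(c,w)},
\end{equation}
where $c$ is a positive integer. When a $2$-design is given, $u$ and $w$ are always chosen so that $\theta=(k-1)/(v-1)$. Equivalently, $t=(v-k)/(k-1)$.

\begin{definition}
Let $G$ be transitive on $\PP$. A nonempty subset $B\subseteq\PP$ is \emph{$\theta$-balanced for $G$} if $G_B$ is transitive on $B$, and $|B\cap\Delta|=\theta|\Delta|$ for each $\alpha\in B$ and each $G_\alpha$-orbit $\Delta\neq\{\alpha\}$.
\end{definition}

We allow $|\PP|=1$, in which case $\PP$ is $\theta$-balanced for every $\theta$. The first lemma is a form of the standard criterion in \cite[Proposition 1.3]{CP93}.

\begin{lemma}\label{lem:crit}
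Let $G$ be transitive on $\PP$, where $|\PP|=v\geq2$, and let $B$ be a $k$-subset of $\PP$. Then $(\PP,B^G)$ is a $G$-flag-transitive $2$-design with $(k-1)/(v-1)=\theta$ if and only if $B$ is $\theta$-balanced for $G$.
\end{lemma}

\begin{proof}
Flag-transitivity is equivalent to transitivity of $G_B$ on $B$, so assume this and let $\alpha\in B$. Then $G_\alpha$ is transitive on the $r$ blocks containing $\alpha$. Let $\Delta\ne\{\alpha\}$ be a $G_\alpha$-orbit. Each point of $\Delta$ lies in the same number $\lambda_\Delta$ of these blocks, and double counting gives $r|B\cap\Delta|=\lambda_\Delta|\Delta|$. So $\lambda_\Delta$ is independent of $\Delta$ if and only if $|B\cap\Delta|/|\Delta|$ is. Summing over $\Delta$ shows that the common ratio must be $(k-1)/(v-1)$. Finally, $0<\theta<1$ gives $2\leq k<v$.
\end{proof}

Part (b) of the next lemma is the familiar divisibility condition on subdegrees (see \cite{D87}), applied to the action on the classes of a partition. For comparable partitions, part (c) is another form of the conditions in \cite{ftchains}. The point for us is that it holds for incomparable partitions too, whether or not they commute.

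\begin{lemma}\label{lem:div}
Let $B$ be $\theta$-balanced for $G$, let $\A\in\LL(G)$, and put $a=c(\A)$.
\begin{enumerate}[\rm(a)]
\item Each $\A$-class meets $B$ in $0$ or $y(a)$ points. In particular $|B|=y(|\PP|)$.
\item If $\alpha\in B$ and $\mathscr S$ is a $G_\alpha$-invariant subset of $\A\setminus\{\A[\alpha]\}$, then $m(a)$ divides $|\mathscr S|$.
\item For every $\A'\in\LL(G)$ we have $c(\A')/c(\A\wedge\A')\equiv1\pmod{m(a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\alpha\in B$ then $\A[\alpha]\setminus\{\alpha\}$ is a union of $G_\alpha$-orbits. Hence $|B\cap\A[\alpha]|=1+\theta(a-1)$.

(b) The union $U$ of the classes in $\mathscr S$ is $G_\alpha$-invariant and does not contain $\alpha$, so $|B\cap U|=\theta a|\mathscr S|$. By (a) this is an integer multiple of $y(a)$. Thus $ua+w$ divides $ua|\mathscr S|$. Since $\gcd(ua+w,ua)=\gcd(a,w)$, it follows that $m(a)$ divides $|\mathscr S|$.

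(c) Apply (b) to the set of $\A$-classes, other than $\A[\alpha]$, which meet $\A'[\alpha]$, and use \eqref{eq:meet}.
\end{proof}

\begin{lemma}\label{lem:ineq}
Suppose that $G$ has a $\theta$-balanced subset, and let $\A,\A'\in\LL(G)$.
\begin{enumerate}[\rm(a)]
\item If $\A\prec\A'$, then $c(\A')/c(\A)\geq t+2$.
\item If $\A'\not\preccurlyeq\A$, then $c(\A')/c(\A\wedge\A')\geq2+c(\A)/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $m(1)=u+w$. So Lemma~\ref{lem:div}(c), applied to $\C_0$, shows that $c(\A)\equiv c(\A')\equiv1\pmod{u+w}$. The integer $c(\A')/c(\A)$ is therefore congruent to $1$ modulo $u+w$. As it exceeds $1$, it is at least $u+w+1\geq t+2$.

(b) Put $a=c(\A)$. The left side exceeds $1$, so it is at least $1+m(a)$ by Lemma~\ref{lem:div}(c). Also $m(a)\geq(ua+w)/w=1+a/t$.
\end{proof}

\section{A general construction}\label{s:general}

The following construction isolates one step of the iterated construction in \cite{ftchains}, and allows it to start from any flag-transitive design.

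\begin{construction}\label{con:ext}
Let $G_0$ be transitive on a set $\PP_0$ of size $c$, and let $B_0$ be $\theta$-balanced for $G_0$. Choose $e>1$ with $e\equiv1\pmod{m(c)}$, and put $\ell=y(ce)/y(c)$. Define
\[
\PP=\PP_0\times\{1,\dots,e\},\qquad G=G_0\wr S_e,\qquad B=B_0\times\{1,\dots,\ell\}.
\]
\end{construction}

\begin{proposition}\label{prop:ext}
In Construction~\textup{\ref{con:ext}}, $\ell$ is an integer with $1<\ell<e$, and the following hold.
\begin{enumerate}[\rm(a)]
\item The set $B$ is $\theta$-balanced for $G$, so $(\PP,B^G)$ is a $G$-flag-transitive $2$-design with block size $y(ce)$.
\item The lattice $\LL(G)$ is obtained from $\LL(G_0)$ by adjoining a new greatest element. If the members of $\LL(G_0)$ commute pairwise, then so do those of $\LL(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\ell=1+uc(e-1)/(uc+w)$, so $1<\ell<e$. Moreover $uc+w=\gcd(c,w)\,m(c)$ divides $c(e-1)$, so $\ell$ is an integer.

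(a) By Lemma~\ref{lem:div}(a), $|B_0|=y(c)$, and hence $|B|=y(ce)$. The group $G_B$ contains $(G_0)_{B_0}\wr S_\ell$, which is transitive on $B$. Let $\alpha=(\alpha_0,1)\in B$. The $G_\alpha$-orbits are the sets $\Delta\times\{1\}$, where $\Delta$ is a $(G_0)_{\alpha_0}$-orbit, together with $\Delta^*=\PP_0\times\{2,\dots,e\}$. The orbits of the first kind, apart from $\{\alpha\}$, meet $B$ in the proportion $\theta$ because $B_0$ is $\theta$-balanced. Also
\[
|B\cap\Delta^*|=y(ce)-y(c)=\theta c(e-1)=\theta|\Delta^*|.
\]
So $B$ is $\theta$-balanced, and Lemma~\ref{lem:crit} applies.

(b) Let $\A\in\LL(G)$. If $\A[\alpha]$ meets $\Delta^*$, then it contains $\Delta^*\cup\{\alpha\}$. This is more than half of $\PP$, so $\A=\{\PP\}$. Otherwise $\A$ is obtained by copying a member of $\LL(G_0)$ onto each set $\PP_0\times\{i\}$. Conversely every partition obtained in this way is $G$-invariant. Both assertions follow.
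\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{s:structure}

By Lemma~\ref{lem:crit} each block is $\theta$-balanced for $G$, so Lemma~\ref{lem:ineq} is available.

\smallskip
(a) Put $a=c(\A)$, $a'=c(\A')$ and $c=c(\A\wedge\A')$. Applying Lemma~\ref{lem:ineq}(b) in both directions gives
\[
a<ta'/c\qquad\text{and}\qquad a'<ta/c.
\]
Multiplying these, we get $c<t$. If $\A\wedge\A'\neq\C_0$ then $c\geq t+2$ by Lemma~\ref{lem:ineq}(a), which is a contradiction. So $\A\wedge\A'=\C_0$ and $t>1$. The inequality $t>1$ says that $v-k>k-1$, that is, $k\leq v/2$.

Let $h=h(\A)$ and $h'=h(\A')$. Both are positive, since $\C_0$ is comparable with every partition. Choose chains
\[
\C_0\prec\A_1\prec\dots\prec\A_h=\A\qquad\text{and}\qquad\C_0\prec\A'_1\prec\dots\prec\A'_{h'}=\A'
\]
in $\LL(G)$, and put $a_1=c(\A_1)$ and $a_1'=c(\A_1')$. By Lemma~\ref{lem:ineq}(a), $a\geq t^{h-1}a_1$ and $a'\geq t^{h'-1}a_1'$. Since $\A\wedge\A'=\C_0$, we have $\A_1\wedge\A'=\C_0$, and in particular $\A_1\not\preccurlyeq\A'$. So Lemma~\ref{lem:ineq}(b) gives $a'<ta_1$. Symmetrically, $a<ta_1'$. Therefore
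\[
t^{h+h'-2}a_1a_1'\leq aa'<t^2a_1a_1'.
\]
As $t>1$, we conclude that $h+h'\leq3$.

\smallskip
(b) By (a), any two partitions of height at least $2$ are comparable. Distinct comparable partitions have distinct heights, and every height from $2$ to $s$ occurs in a longest chain. So there is a unique partition $\C_i$ of height $i$ for $2\leq i\leq s$, and these form a chain. If $s\geq 3$ then, by (a) again, each minimal partition is comparable with $\C_3$, and so refines it.

\smallskip
(c) If every minimal partition refines $\C_2$, then $\LL(G)\cong L(n,s)$ by (b). Suppose not. Then there are minimal partitions of two kinds, those which refine $\C_2$ and those which do not, and both kinds occur. Let $\A$ be of the first kind and $\A'$ of the second. The join $\J=\A\vee\A'$ has height at least $2$, so $\C_2\preccurlyeq\J$ by (b). Also $\C_2\wedge\A'=\C_0$, as $\A'$ is minimal. By \eqref{eq:join},
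\[
c(\J)\geq c(\C_2\vee\A')\geq c(\C_2)\,c(\A')>c(\A)\,c(\A').
\]
Hence $\A$ and $\A'$ do not commute. Thus every minimal partition fails to commute with some other, contrary to the hypothesis. \qed

\section{Parameters of chain-imprimitive designs}\label{s:chains}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Given $u,w,f_1,\dots,f_s$, we have $e_i=1+f_i\,m(c_{i-1})$. Start with a single point and apply Construction~\ref{con:ext} with $e=e_1,\dots,e_s$ in turn. By Proposition~\ref{prop:ext}, the result is a $2$-design with block size $y(c_s)=k$ on which $S_{e_1}\wr\dots\wr S_{e_s}$ is flag-transitive. So $(e_1,\dots,e_s;k)$ is feasible.

Conversely, take a feasible sequence and a corresponding design, with $v=c_s$ points. The equation $k=(uv+w)/(u+w)$ is equivalent to $w/u=(v-k)/(k-1)$, so it determines the coprime pair $u,w$ uniquely. Lemma~\ref{lem:div}(c), with $\A=\C_{i-1}$ and $\A'=\C_i$, shows that $m(c_{i-1})$ divides $e_i-1$. So $f_i=(e_i-1)/m(c_{i-1})$ is a uniquely determined positive integer.
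\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Put $x_i=1+c_i/t$. Then
\begin{equation}\label{eq:vk}
v=t(x_s-1)\qquad\text{and}\qquad k=\frac{v+t}{1+t}=\frac{t\,x_s}{1+t}.
\end{equation}
By Lemma~\ref{lem:ineq}(b), $e_{i+1}\geq1+x_i$. Hence
\begin{equation}\label{eq:square}
x_{i+1}=1+e_{i+1}(x_i-1)\geq x_i^2,
\end{equation}
with equality only if $e_{i+1}=1+x_i$. By Lemma~\ref{lem:ineq}(a), $e_1,e_2\geq t+2$. Hence
\begin{equation}\label{eq:start}
x_1\geq2+\frac2t\qquad\text{and}\qquad x_2\geq1+\frac{(t+2)^2}{t}=9+\frac{(t-2)^2}{t}\geq9.
\end{equation}
In particular $x_s\geq x_2^{M/2}\geq3^M$.

Suppose first that $t<2$, and put $\xi=2+2/t>3$. Then $x_s\geq\xi^M$, so $v\geq2(\xi^M-1)/(\xi-2)$. The derivative of this expression with respect to $\xi$ has the sign of $\xi^{M-1}\big((M-1)\xi-2M\big)+1$. This is positive for $\xi\geq3$, because $M\geq4$. So $v>2(3^M-1)$, and then $k=1+(v-1)/(1+t)>1+(v-1)/3>2\cdot3^{M-1}$.

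Suppose now that $t\geq2$. Then \eqref{eq:vk} gives $v\geq2(3^M-1)$ and $k\geq2\cdot3^{M-1}$. Equality in either bound holds if and only if $t=2$ and $x_s=3^M$. In that case \eqref{eq:square} and \eqref{eq:start} force $e_1=e_2=4$, and $x_i=3^{2^{i-1}}$ and $e_{i+1}=1+x_i$ for $1\leq i<s$. These are the stated values. They arise from Theorem~\ref{thm:param} with $(u,w)=(1,2)$ and all $f_i=1$, since then $e_1=4$, and for $i\geq1$ the number $c_i$ is even and $m(c_i)=x_i$.

Finally, let $r$ be the number of blocks through a point. Fisher's inequality $r\geq k$ gives $\lambda=\theta r\geq t\,x_s/(1+t)^2$. Now $tx_2>(1+t)^2$ by \eqref{eq:start}, and $x_s\geq x_2\cdot9^{M/2-1}$. So $\lambda>3^{M-2}$.
\end{proof}

\section{Explicit constructions with many minimal partitions}\label{s:explicit}

It remains to produce designs with arbitrarily many minimal partitions. These partitions will be the parallel classes of a net. The block is the product of two pieces, one symplectic and one semilinear, and the Galois group in the second piece is chosen to make the block exactly the right size.

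\begin{construction}\label{con:net}
Let $q\geq 2$ be a power of $2$, and let $j$ be a positive even integer divisible by $q/2$. Put $F=\mathbb F_q$, $N=q^j$ and $E=\mathbb F_N$. Choose
\begin{itemize}
\item a nondegenerate alternating $F$-bilinear form $\langle\ ,\ \rangle$ on $E$, with isometry group $\Sp(E)$;
\item an element $\mu$ with $E=F(\mu)$.
\end{itemize}
Let $\Gamma$ be the subgroup of order $q/2$ in $\mathrm{Gal}(E/F)$, and let $\Omega=\mu^\Gamma$. Thus $|\Omega|=q/2$ and $\Omega\cap F=\varnothing$.

Regard $W=E\oplus E$ as a vector space over $F$, and put $\PP=W\times W$. Let $G$ be generated by the translations of $\PP$ and the maps $(x,z)\mapsto(x^g,z^g)$, for $g\in\GL(W)$. Writing $x=(x_1,x_2)$ and $z=(z_1,z_2)$, define
\[
B=\big\{(x,z)\in\PP\ \big|\ \langle x_1,z_1\rangle=1,\ \ x_2\neq0,\ \ z_2/x_2\in\Omega\big\}.
\]
\end{construction}

\begin{proposition}\label{prop:net}
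With the notation of Construction~\textup{\ref{con:net}}, the following hold.
\begin{enumerate}[\rm(a)]
\item $\LL(G)\cong L(q+1,2)$, and the members of $\LL(G)$ commute pairwise.
\item $(\PP,B^G)$ is a $G$-flag-transitive $2$-design with $v=N^4$ and $k=N(N-1)^2/2$.
\item $(\PP,B^{G^*})$ is a $G^*$-flag-transitive $2$-design for $G^*=\Sym(W)\times\Sym(W)$, and $\LL(G^*)\cong L(2,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $(a,b)\in F^2\setminus\{(0,0)\}$ define $\pi_{a,b}:\PP\to W$ by $(x,z)\mapsto ax+bz$. This map is surjective and commutes with the action of $\GL(W)$. Its kernel has size $N^2$ and depends only on the ratio $a:b$. We obtain $q+1$ kernels $U_0,\dots,U_q$, any two of which are complementary in $\PP$. The stabiliser of the zero vector in $G$ is $\GL(W)$. Its orbits on nonzero vectors are the sets $U_i\setminus\{0\}$ and the set $\Delta^*$ of pairs $(x,z)$ with $x,z$ linearly independent over $F$.

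\smallskip
(a) Since $G$ contains all translations, the members of $\LL(G)$ are the coset partitions of the $\GL(W)$-invariant additive subgroups of $\PP$. In particular they commute. We have $|\Delta^*|=(N^2-1)(N^2-q)>N^4/2$. So an invariant subgroup which contains $\Delta^*$, or two of the $U_i$, is equal to $\PP$. The invariant subgroups are therefore $0,U_0,\dots,U_q$ and $\PP$.

\smallskip
(b) Let $K=\Sp(E)\times(E^*\rtimes\Gamma)\leq\GL(W)$. Here $\Sp(E)$ acts on the first summand of $W$, and $E^*\rtimes\Gamma$ acts on the second by the $F$-linear maps $\xi\mapsto\gamma\xi^\sigma$. By Witt's theorem, $\Sp(E)$ is transitive on the $(N-1)N/q$ pairs $(x_1,z_1)$ with $\langle x_1,z_1\rangle=1$. The group $E^*\rtimes\Gamma$ permutes transitively the $(N-1)q/2$ pairs $(x_2,z_2)$ with $x_2\neq0$ and $z_2/x_2\in\Omega$. Hence $B$ is a $K$-orbit, of size $k=N(N-1)^2/2$. Since $k-1=(N-2)(N^2+1)/2$, we have
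\begin{equation}\label{eq:theta}
\theta:=\frac{k-1}{v-1}=\frac{N/2-1}{N^2-1}.
\end{equation}

\smallskip\noindent
\emph{Claim. Each coset of each $U_i$ meets $B$ in $0$ or $N/2$ points.}

Let $U_i=\ker\pi_{a,b}$ and $(x,z)\in B$. The vectors $x_1,z_1$ are independent over $F$ because $\langle x_1,z_1\rangle=1$, and $x_2,z_2$ are independent over $F$ because $\Omega\cap F=\varnothing$. So $\pi_{a,b}$ maps $B$ into $E^*\times E^*$. This map commutes with $K$, and $K$ is transitive on $E^*\times E^*$. Therefore each point of $E^*\times E^*$ has exactly $k/(N-1)^2=N/2$ preimages in $B$. This proves the claim.

\smallskip
Let $\alpha\in B$. The $G_\alpha$-orbits other than $\{\alpha\}$ are the sets $\alpha+(U_i\setminus\{0\})$ and $\alpha+\Delta^*$. By the claim and \eqref{eq:theta}, each orbit of the first kind meets $B$ in the proportion $\theta$. So does $\PP\setminus\{\alpha\}$, by the definition of $\theta$, and hence so does the one remaining orbit. Thus $B$ is $\theta$-balanced for $G$, and Lemma~\ref{lem:crit} gives (b).

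\smallskip
(c) We have $G\leq G^*$. So $G^*_B$ is transitive on $B$, and each $G^*_\alpha$-orbit is a union of $G_\alpha$-orbits. Hence $B$ is also $\theta$-balanced for $G^*$, and Lemma~\ref{lem:crit} applies. The $G^*_\alpha$-orbits have sizes $1$, $N^2-1$, $N^2-1$ and $(N^2-1)^2$, and the last of these exceeds $N^4/2$. So the rows and the columns of $W\times W$ form the only nontrivial $G^*$-invariant partitions.
\end{proof}

For example, $(q,j)=(2,2)$ gives a design with $(v,k)=(256,18)$ and three minimal partitions, while $(q,j)=(4,2)$ gives one with $(v,k)=(65536,1800)$ and five.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be flag-transitive, and let $L$ be a modular sublattice of $\LL(G)$ with $|L|\geq3$. If $L$ is a chain then $L\cong L(1,|L|-1)$. So suppose that $L$ has incomparable elements. Then $\C_0\in L$ by Theorem~\ref{thm:structure}(a).

Let $\A,\A'$ be any two incomparable members of $L$. We claim that both are atoms of $L$. Suppose to the contrary that $\C_0\prec\A_1\prec\A$ with $\A_1\in L$. Since $\A\wedge\A'=\C_0$, the partitions $\A_1$ and $\A'$ are incomparable, and so $\A_1\vee\A'$ has height at least $2$. By Theorem~\ref{thm:structure}(b) it is comparable with $\A$. It does not refine $\A$, because $\A'$ does not. Thus
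\[
\A\wedge(\A_1\vee\A')=\A\neq\A_1=\A_1\vee(\A\wedge\A'),
\]
contradicting the modular law. This proves the claim. It follows that the elements of $L$ other than $\C_0$ and the atoms form a chain lying above every atom. Hence $L\cong L(n,s)$ for some $n,s\geq2$.

Conversely, let $s\geq2$. For $n=1$, apply Construction~\ref{con:ext} $s$ times, starting from a single point. By Proposition~\ref{prop:ext} the resulting group has lattice $L(1,s)$, and there are infinitely many choices for $e$ at each step.

Next let $n=2$, or let $n=q+1$ with $q\geq2$ a power of $2$. Proposition~\ref{prop:net} provides a flag-transitive design whose invariant partitions commute and form the lattice $L(n,2)$. Its number of points is unbounded as $j$ varies. Applying Construction~\ref{con:ext} a further $s-2$ times gives, by Proposition~\ref{prop:ext}, infinitely many flag-transitive designs whose invariant partitions commute and form the lattice $L(n,s)$.

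Finally, for arbitrary $n$, the lattice $L(n,s)$ is a sublattice of $L(q+1,s)$ whenever $q+1\geq n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:posets}]
Suppose that a flag-transitive group preserves a poset block structure over $I$. The lattice of down-sets of $I$ is distributive, and its longest chain has length $s$. By Theorem~\ref{thm:main} it is isomorphic to $L(n,s)$ for some $n$, and distributivity forces $n\leq2$. If $n=1$ then $I$ is a chain. If $n=2$ then the join-irreducible elements are $a_1,a_2,b_3,\dots,b_s$, so $I$ consists of two incomparable elements below a chain of $s-2$ elements. In particular $I$ is not an antichain when $s\geq3$.

Conversely, the groups obtained for $n=1$ and $n=2$ in the proof of Theorem~\ref{thm:main} are
\[
S_{e_1}\wr\dots\wr S_{e_s}\qquad\text{and}\qquad\big(\Sym(W)\times\Sym(W)\big)\wr S_{e_3}\wr\dots\wr S_{e_s}.
\]
These preserve poset block structures over the two posets in question.
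\end{proof}

\begin{thebibliography}{99}

\bibitem{multigrids}
S.H. Alavi, C. Amarra, A. Daneshkhah, A. Devillers and C.E. Praeger,
Higher-dimensional grid-imprimitive block-transitive designs.
arXiv:2404.11241.

\bibitem{grids}
S.H. Alavi, A. Daneshkhah, A. Devillers and C.E. Praeger,
Block-transitive two-designs based on grids.
arXiv:2201.01143.

\bibitem{ftchains}
C. Amarra, A. Devillers and C.E. Praeger,
Chain-imprimitive, flag-transitive $2$-designs.
Des. Codes Cryptogr.; arXiv:2401.13885.

\bibitem{posets}
C. Amarra, A. Devillers and C.E. Praeger,
Block-transitive designs with a poset of imprimitive partitions.
arXiv:2512.16246.

\bibitem{ABC}
M. Anagnostopoulou-Merkouri, R.A. Bailey and P.J. Cameron,
Permutation groups, partition lattices and block structures.
arXiv:2409.10461.

\bibitem{BPRS}
R.A. Bailey, C.E. Praeger, C.A. Rowley and T.P. Speed,
Generalized wreath products of permutation groups.
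Proc. London Math. Soc. (3) 47 (1983), 69--82.

\bibitem{CP93}
P.J. Cameron and C.E. Praeger,
Block-transitive $t$-designs I: point-imprimitive designs.
Discrete Math. 118 (1993), 33--43.

\bibitem{CZS}
J. Chen, S. Zhou and J. Shen,
Flag-transitive, point-imprimitive $2$-designs and direct products of symmetric groups.
Electron. J. Combin. 31(2) (2024), P2.2.

\bibitem{D87}
H. Davies,
Flag-transitivity and primitivity.
Discrete Math. 63 (1987), 91--93.

\bibitem{DP21}
A. Devillers and C.E. Praeger,
On flag-transitive imprimitive $2$-designs.
J. Combin. Des. 29 (2021), 552--574.

\bibitem{HM}
D.G. Higman and J.E. McLaughlin,
Geometric $ABA$-groups.
Illinois J. Math. 5 (1961), 382--397.

\bibitem{Singer}
J. Singer,
A theorem in finite projective geometry and some applications to number theory.
Trans. Amer. Math. Soc. 43 (1938), 377--385.

\end{thebibliography}
\end{document}
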